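\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark.}}{\end{trivlist}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\E}{{\rm E}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{THE FORMULAS OF EWENS, WATTERSON AND KIMURA ARE LOWER BOUNDS FOR ALL EXCHANGEABLE COALESCENTS}

\begin{abstract}
We compare an arbitrary exchangeable coalescent ($\Xi$-coalescent) with the Kingman coalescent having the same pairwise diversity. For every sample size $n$, the number $K_n$ of allelic types dominates its Ewens counterpart in increasing convex order, and the next sampled individual has a new type with probability at least $\theta/(\theta+n)$. The expected allele and site frequency spectra satisfy convex-order inequalities. In particular, the numerators of Tajima's $D$ and of Fu and Li's $F$ never have positive mean. The measure $\Xi$ may vary in time, provided that the effective population size has never decreased. The formulas of Ewens and Watterson remain lower bounds under subdivision into equal demes, and Kimura's formula is a lower bound for the fixation probability of a new beneficial mutant. The proofs rest on an energy inequality for randomly ordered intervals.

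\vspace{2mm}
\noindent Running head: Lower bounds for exchangeable coalescents

\vspace{2mm}
\noindent Keywords: Coalescent; Convex order; Ewens sampling formula; Fixation probability; Number of types; Simultaneous multiple collisions; Site frequency spectrum

\vspace{2mm}
\noindent AMS 2020 Mathematics Subject Classification: Primary 60J90; 60E15. Secondary 60G09; 92D15
\end{abstract}

\subsection{Introduction and main results}\label{intro}

Exchangeable coalescents describe the genealogies of large neutral populations with exchangeable reproduction \cite{ms,schweinsberg}. They are parametrized by finite measures $\Xi$ on the simplex $\Delta$ of all sequences $x_1\ge x_2\ge\cdots\ge0$ with $|x|:=\sum_ix_i\le1$. Write $(x,x):=\sum_ix_i^2$. In an {\em $x$-event}, each block of a partition $\pi$ independently receives colour $i$ with probability $x_i$, or no colour with probability $1-|x|$, and blocks of equal colour merge. Call the result $\pi^x$. For functions $v$ on the partitions of $\{1,\ldots,n\}$ put
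\[
 G_xv(\pi):=\frac{\E(v(\pi^x))-v(\pi)}{(x,x)},\qquad x\ne0,
\]
and let $G_0$ be the generator of the Kingman coalescent, in which each pair of blocks merges at rate one. The $\Xi$-coalescent of a sample of size $n$ starts from singletons and has generator $\int_\Delta G_x\,\Xi(dx)$. Two given blocks merge at rate $\Xi(\Delta)$. Measures concentrated on $\{x_2=0\}$ give the $\Lambda$-coalescents \cite{pitman,sagitov}.

We also allow a measurable family $(\Xi_t)_{t\ge0}$ in place of $\Xi$, where $t$ runs into the past. Our only assumption is that the pair rates $c_t:=\Xi_t(\Delta)$ satisfy
\begin{equation}\label{cond}
 0<c_s\le c_t<\infty\qquad\mbox{for all }0\le s\le t.
\end{equation}
Thus the effective population size has been constant or growing. Condition (\ref{cond}) always holds in the {\em homogeneous} case $\Xi_t\equiv\Xi\ne0$.

Mutations fall on the branches at rate $r>0$, and each creates a new type. Let $K_i(n)$ be the number of types carried by exactly $i$ of the $n$ individuals, and let $K_n:=\sum_iK_i(n)$. For $1\le i<n$ let $L_i(n)$ be the total length of the branches with exactly $i$ descendants in the sample, and let $L_n:=\sum_iL_i(n)$. The numbers $r\E(L_i(n))$ form the expected site frequency spectrum, and $r\E(L_n)$ is the expected number of segregating sites.

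For the Kingman coalescent these quantities are described by the formulas of Ewens \cite{ewens}, Watterson \cite{watterson} and Fu \cite{fu}. For general $\Xi$, Freund and M\"ohle \cite{fm} derived a recursion for $K_n$ and found the limit of $K_n/n$ for coalescents without proper frequencies. Large-sample laws for other classes were obtained in \cite{bbl14,dk,limic}, and the expected site frequency spectrum can be computed for any given measure \cite{bbe,sks}. We do not pursue asymptotics here. We ask instead in which direction the classical formulas can fail at a fixed sample size.

Applications rely on the principle that multiple collisions cause an excess of rare variants and a negative Tajima's $D$; see the review \cite{tl}. The closest earlier result is due to Der and Plotkin \cite{dp}. They found that Watterson's value minimizes the expected number of segregating sites among $\Lambda$-coalescents, and they expected this to persist for general Cannings models. Durrett and Schweinsberg \cite[Section 4]{ds} obtained the sign of the mean of Tajima's numerator for sufficiently large samples in models of recurrent sweeps. Other extremal properties of the Kingman coalescent within the $\Lambda$-class concern fixation probabilities \cite{dep11,dep12}, the speed of coming down from infinity \cite{bbl10}, and samples with $n-2$ types \cite{amo}.

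We prove the principle for all exchangeable coalescents and all sample sizes, at the level of distributions and of whole spectra. Let $T$ be the coalescence time of two individuals and define $m$ and $\theta$ by
\[
 m:=\E(T),\qquad \frac1{1+\theta}:=\E(e^{-2rT})=P(K_2=1).
\]
In the homogeneous case, $m=1/\Xi(\Delta)$ and $\theta=2r/\Xi(\Delta)$. Let $K_i^*(n)$ and $K_n^*$ be distributed according to the Ewens sampling formula with parameter $\theta$. Write $\nabla f(i):=f(i+1)-f(i)$ and $H_k:=\sum_{j=1}^k1/j$, with $H_0:=0$.

\begin{theorem}\label{types}
Suppose that (\ref{cond}) holds and let $n\in\nz$.
\begin{enumerate}
\item[(a)] $\E(\Phi(K_n))\ge\E(\Phi(K_n^*))$ for every non-decreasing convex function $\Phi$.
\item[(b)] If $f:\{1,\ldots,n\}\to\rz$ satisfies $\nabla^2f\ge0$ and $\nabla^3f\le0$, then
\[
 \sum_{i=1}^n if(i)\,\E(K_i(n))\ \ge\ \sum_{i=1}^n if(i)\,\E(K_i^*(n)).
\]
\item[(c)] In the homogeneous case and for $n\ge3$, $\E(K_n)=\E(K_n^*)$ if and only if $\Xi$ is concentrated at $0$.
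\end{enumerate}
\end{theorem}
The choices $\Phi(k)=k$ and $f=1_{\{1\}}$ give
\begin{equation}\label{ewensbound}
 \E(K_n)\ \ge\ \sum_{j=0}^{n-1}\frac{\theta}{\theta+j},\qquad
 \E(K_n)-\E(K_{n-1})\ =\ \frac{\E(K_1(n))}{n}\ \ge\ \frac{\theta}{\theta+n-1}.
\end{equation}
Our second result compares the branch lengths with their values $2m/i$ under the Kingman coalescent with pair rate $1/m$.

\begin{theorem}\label{sites}
Suppose that (\ref{cond}) holds and let $n\ge2$.
\begin{enumerate}
\item[(a)] If $f:\{1,\ldots,n-1\}\to\rz$ is convex and $f(i)-f(n-i)$ is non-increasing in $i$, then
\[
 \sum_{i=1}^{n-1}i(n-i)f(i)\Big(\E(L_i(n))-\frac{2m}{i}\Big)\ \ge\ 0.
\]
\item[(b)] If $c_t\equiv c$, then $\E(\Phi(L_n))\ge\E(\Phi(L_n^*))$ for every non-decreasing convex $\Phi$, where $L_n^*$ is the length of the Kingman tree with pair rate $c$. The same comparison holds for the numbers of segregating sites.
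\item[(c)] In the homogeneous case and for $n\ge4$, $\E(L_n)=2mH_{n-1}$ if and only if $\Xi$ is concentrated at $0$.
\end{enumerate}
\end{theorem}
Part (a) covers all non-increasing convex functions and all symmetric convex functions. Hence the symmetrized spectrum, weighted by heterozygosity, dominates the classical one in convex order. The choices $f(i)=1/(i(n-i))$ and $f=1_{\{1\}}$ give
\begin{equation}\label{wattersonbound}
 \E(L_n)\ \ge\ 2mH_{n-1},\qquad \E(L_1(n))\ \ge\ 2m.
\end{equation}
The numerators of Tajima's $D$ \cite{tajima} and of Fu and Li's $F$ \cite{fuli} have means $r(2m-\E(L_n)/H_{n-1})$ and $r(2m-\E(L_1(n)))$. No combination of multiple collisions and population growth can therefore make either mean positive.

Next consider $D$ demes. Blocks migrate independently according to a Markov chain for which the uniform distribution on the demes is stationary. Within the demes they merge according to independent $\Xi$-coalescents with the same $\Xi$, as in \cite{ls}. This includes the island model and stepping stone models on finite tori.

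\begin{theorem}\label{spatial}
Let $c:=\Xi(\Delta)>0$, and sample the demes of the $n$ individuals independently and uniformly. Then, with $\theta:=2rD/c$,
\[
 \E(K_n)\ \ge\ \sum_{j=0}^{n-1}\frac{\theta}{\theta+j}
 \qquad\mbox{and}\qquad \E(L_n)\ \ge\ \frac{2D}{c}H_{n-1}.
\]
\end{theorem}
Here the reference population has the same total size, rather than the same pairwise diversity.

Finally we add selection. Throughout, $\xi_1(z),\xi_2(z),\ldots$ are independent Bernoulli variables with mean $z$. Let $u(z)$ be the probability that the $\Xi$-Wright--Fisher process \cite{gs}, with generator
\begin{multline*}
 \sigma z(1-z)F'(z)+\frac{\Xi(\{0\})}2z(1-z)F''(z)\\
 +\int_{\Delta\setminus\{0\}}\E\Big(F\Big(z+\sum_ix_i(\xi_i(z)-z)\Big)-F(z)\Big)\frac{\Xi(dx)}{(x,x)}
\end{multline*}
and started at $z\in[0,1]$, converges to $1$.

\begin{theorem}\label{fixation}
Let $\Xi(\Delta)=1$ and $\sigma>0$. Then
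\[
 \lim_{z\searrow0}\frac{u(z)}z\ \ge\ \frac{2\sigma}{1-e^{-2\sigma}},
\]
where the limit may be infinite. Equality holds if and only if $\Xi=\delta_0$.
\end{theorem}
The right-hand side is Kimura's value \cite{kimura}.

All four theorems are deduced from Lemma \ref{key}, which concerns a single event. Its simplest consequence is that the number $Y_k$ of blocks left when an $x$-event acts on $k$ blocks satisfies
\begin{equation}\label{harmonic}
 \E(H_{k-1}-H_{Y_k-1})\ \le\ \frac k2\,(x,x).
\end{equation}
The difficulty beyond the $\Lambda$-class is that simultaneous collisions work against this inequality, as the negative term in (\ref{four}) shows. We therefore treat all colours together. We lay them out as intervals in random order, as in the bridges of Bertoin and Le Gall \cite{blg}, and compare two energies with a positive definite kernel of P\'olya's type.

\subsection{An inequality for a single event}\label{single}

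Let $\Delta_f$ be the set of $x\in\Delta$ with $|x|=1$ and finitely many non-zero entries. By Lemma \ref{continuity} in the appendix, it suffices to prove inequalities for $G_x$ when $x\in\Delta_f$. So fix $x_1,\ldots,x_N>0$ with sum one, and put
\[
 B(z):=\sum_{l=1}^Nx_l\xi_l(z),\qquad B_{ij}(z):=\sum_{l\ne i,j}x_l\xi_l(z).
\]
For a polynomial $\varphi$ define
\[
 Q\varphi(z):=\sum_{i\ne j}x_ix_j\,\E\big(\varphi(x_i+B_{ij}(z))\big).
\]
Since $B(1-B)=\sum_{i\ne j}x_ix_j\xi_i(1-\xi_j)$, we have
\begin{equation}\label{qform}
 z(1-z)Q\varphi(z)=\E\big(B(z)(1-B(z))\varphi(B(z))\big).
\end{equation}
Positivity, monotonicity and convexity of polynomials always refer to $[0,1]$.

\begin{lemma}\label{key}
If $\varphi$ is convex and $\varphi(z)-\varphi(1-z)$ is non-increasing, then
\begin{equation}\label{keyineq}
 (x,x)\varphi(0)+\int_0^12(1-z)Q\varphi(z)\,dz\ \ge\ \int_0^12(1-z)\varphi(z)\,dz.
\end{equation}
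\end{lemma}
\begin{proof}
For a finite signed measure $\nu$ on $[0,1]$ put
\[
 {\cal I}(\nu):=\iint\varphi(|s-t|)\,\nu(ds)\,\nu(dt).
\]
The right-hand side of (\ref{keyineq}) is ${\cal I}(\mu_0)$, where $\mu_0$ is Lebesgue measure.

Let $V_1,\ldots,V_N$ be independent and uniform on $[0,1]$. Divide $[0,1]$ into intervals $J_1,\ldots,J_N$ of lengths $x_1,\ldots,x_N$, arranged in the order of the $V_i$. Let $y_i$ be the midpoint of $J_i$ and put $\mu:=\sum_ix_i\delta_{y_i}$. For $i\ne j$, the variable $|V_i-V_j|$ has density $2(1-z)$. Given that it equals $z$, the other intervals lie between $J_i$ and $J_j$ independently with probability $z$, so $|y_i-y_j|$ is distributed as $(x_i+x_j)/2+B_{ij}(z)$. By convexity,
\[
 \varphi\Big(\frac{x_i+x_j}2+B_{ij}(z)\Big)\ \le\ \frac{\varphi(x_i+B_{ij}(z))+\varphi(x_j+B_{ij}(z))}2.
\]
Hence the left-hand side of (\ref{keyineq}) is at least $\E({\cal I}(\mu))$.

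We show that ${\cal I}(\mu)\ge{\cal I}(\mu_0)$ for every arrangement. With $\nu:=\mu-\mu_0$,
\[
 {\cal I}(\mu)-{\cal I}(\mu_0)=2\int W\,d\nu+{\cal I}(\nu),\qquad W(s):=\int_0^1\varphi(|s-t|)\,dt.
\]
As $W'(s)=\varphi(s)-\varphi(1-s)$, the function $W$ is concave. Thus $x_iW(y_i)\ge\int_{J_i}W(s)\,ds$ for each $i$, and $\int W\,d\nu\ge0$.

It remains to prove ${\cal I}(\nu)\ge0$. For $p>0$, the set $\{\varphi'<-p\}$ is an initial subinterval of $[0,1]$, of length $a_p$ say, and $\{\varphi'>p\}$ is a final subinterval, of length $1-b_p$. They are disjoint, so $a_p\le b_p$. Since $\varphi'(z)+\varphi'(1-z)\le0$, the reflection $z\mapsto1-z$ maps the second into the first, so $a_p+b_p\ge1$. Integrating $\varphi'=\int_0^\infty(1_{\{\varphi'>p\}}-1_{\{\varphi'<-p\}})\,dp$ gives
\[
 \varphi(z)={\rm const}+\int_0^\infty\big((a_p-z)^++(z-b_p)^+\big)\,dp.
\]
The constant does not contribute to ${\cal I}(\nu)$, because $\nu$ has total mass zero. On a circle of circumference $a_p+b_p$, let $C_{p,s}$ be the arc of length $a_p$ starting at $s$. For $s,t\in[0,1]$, the arcs $C_{p,s}$ and $C_{p,t}$ overlap in length $(a_p-|s-t|)^++(|s-t|-b_p)^+$. Therefore
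\[
 {\cal I}(\nu)=\int_0^\infty\int_0^{a_p+b_p}\Big(\int1_{C_{p,s}}(y)\,\nu(ds)\Big)^2dy\,dp\ \ge\ 0.
\]
\end{proof}

Let $\beta$ denote the beta function. For non-empty $C\subseteq\{1,\ldots,N\}$ put $x_C:=\sum_{i\in C}x_i$ and
\[
 \Sigma_C(\varphi):=\sum_{\emptyset\ne S\subsetneq C}\beta(|S|,|C\setminus S|)\,x_S\,x_{C\setminus S}\,\varphi(x_S).
\]

\begin{corollary}\label{subsets}
If $\varphi$ is convex, then
\begin{equation}\label{lower}
 \Sigma_C(\varphi)\ \ge\ x_C\int_0^{x_C}\varphi(z)\,dz-\frac{\varphi(0)+\varphi(x_C)}2\sum_{i\in C}x_i^2.
\end{equation}
If $\varphi$ is non-negative and non-increasing, then
\begin{equation}\label{upper}
 \Sigma_C(\varphi)\ \le\ x_C\int_0^{x_C}\varphi(z)\,dz.
\end{equation}
\end{corollary}
\begin{proof}
Replacing $x$ by $(x_i/x_C)_{i\in C}$ and $\varphi$ by $\varphi(x_C\,\cdot)$, we may assume that $C=\{1,\ldots,N\}$. Then $\Sigma_C(\varphi)=\int_0^1Q\varphi(z)\,dz$ by (\ref{qform}). Also by (\ref{qform}), $Q$ commutes with the reflection $z\mapsto1-z$. Lemma \ref{key}, applied to $(\varphi(z)+\varphi(1-z))/2$, now gives (\ref{lower}).

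For (\ref{upper}) fix $j$, and arrange the intervals $J_i$, $i\ne j$, inside $[0,1-x_j]$ in the order of the $V_i$. Given $V_i=z$, the right endpoint of $J_i$ is distributed as $x_i+B_{ij}(z)$. Hence $\sum_{i:i\ne j}x_i\int_0^1\E(\varphi(x_i+B_{ij}(z)))\,dz$ is the mean of a lower Riemann sum of $\varphi$ over $[0,1-x_j]$, and is at most $\int_0^1\varphi(z)\,dz$. Multiply by $x_j$ and sum over $j$.
\end{proof}

We regard functions on $\nz$ as functions of a partition through its number of blocks.

\begin{corollary}\label{count}
Let $\psi:\nz\to\rz$, and put $d_0:=0$ and $d_j:=j\nabla\psi(j)$ for $j\in\nz$. If $d_0\le d_1\le d_2\le\cdots$, then
\[
 G_x\psi(k)\ \ge\ G_0\psi(k)\ =\ -\frac k2\,d_{k-1},\qquad x\in\Delta,\ k\in\nz.
\]
\end{corollary}
\begin{proof}
We may assume that $k\ge2$ and $x\in\Delta_f$. The polynomial
\[
 \varphi_k(z):=\frac{1-z^k-(1-z)^k}{z(1-z)}=\sum_{j=0}^{k-2}\big(z^j+(1-z)^j\big)
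\]
is convex, equals $k$ at $0$ and $1$, and has integral $2H_{k-1}$. Put $\varphi_1:=0$. Call colour $i$ marked if $\xi_i(z)=1$. Both $\E(B(z)^k)$ and $\E(z^{Y_k})$ equal the probability that all $k$ blocks receive marked colours. Thus $Q\varphi_k=\E(\varphi_{Y_k})$ by (\ref{qform}), and (\ref{lower}) with $C=\{1,\ldots,N\}$ becomes (\ref{harmonic}). The claim follows from
\[
 \psi(k)-\psi(Y_k)=\sum_{j=Y_k}^{k-1}\frac{d_j}j\ \le\ d_{k-1}(H_{k-1}-H_{Y_k-1}).
\]
\end{proof}

\begin{remark}
Write $p_j:=\sum_ix_i^j$. We have $P(Y_3<3)=3p_2-2p_3$ and $P(Y_3=1)=p_3$, so that
\begin{equation}\label{three}
 G_x\psi(3)-G_0\psi(3)=(d_2-d_1)\,p_3/p_2,\qquad x\ne0.
\end{equation}
Similarly, $P(Y_4<4)=6p_2-3p_2^2-8p_3+6p_4$, $P(Y_4<3)=3p_2^2+4p_3-6p_4$ and $P(Y_4=1)=p_4$. As $p_2^2\le p_3$ by the Cauchy--Schwarz inequality,
\begin{equation}\label{four}
 4p_2-2\E(H_3-H_{Y_4-1})\ =\ \tfrac43p_3-p_2^2\ \ge\ \tfrac13p_3.
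\end{equation}
The cases of equality will be decided by the triple collision rate
\[
 \lambda:=\int_{\Delta\setminus\{0\}}\frac{p_3}{p_2}\,\Xi(dx),
\]
which vanishes only if $\Xi$ is concentrated at $0$.
\end{remark}

\subsection{The site frequency spectrum}

Let $(R_t)_{t\ge0}$ be the coalescent of the sample.

\begin{proof}[Proof of Theorem \ref{sites}]
(a) Put $F(i):=i(n-i)f(i)$, with $F(0):=F(n):=0$. For a partition $\pi$ with block sizes $b_1,\ldots,b_k$ define
\[
 \varphi_\pi(z):=\sum_{i\ne j}b_ib_j\,\E\Big(f\Big(b_i+\sum_{l\ne i,j}b_l\xi_l(z)\Big)\Big),\qquad
 v(\pi):=\int_0^12(1-z)\varphi_\pi(z)\,dz.
\]
Then $\varphi_\pi(0)=\sum_iF(b_i)$ and, as in (\ref{qform}),
\begin{equation}\label{marking}
 z(1-z)\varphi_\pi(z)=\E\Big(F\Big(\sum_lb_l\xi_l(z)\Big)\Big).
\end{equation}
By (\ref{marking}), replacing $f$ by $f(n-\cdot)$ replaces $\varphi_\pi(z)$ by $\varphi_\pi(1-z)$. Lemma \ref{signs} in the appendix therefore shows that $\varphi_\pi$ satisfies the assumptions of Lemma \ref{key}. In particular $\varphi_\pi(0)\ge\varphi_\pi(1)$, so convexity gives $v(\pi)\le\varphi_\pi(0)$.

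Let $x\in\Delta_f$ and mark each colour independently with probability $z$. Given the colouring, the blocks of $\pi^x$ are marked independently with probability $z$. Given the marks of the colours, the blocks of $\pi$ are marked independently with probability $B(z)$. By (\ref{qform}) and (\ref{marking}), $\E(\varphi_{\pi^x})=Q\varphi_\pi$. Lemma \ref{key} thus gives
\[
 G_xv(\pi)\ \ge\ -\varphi_\pi(0),
\]
and this extends to all $x\in\Delta$.

Let $m_t:=\E(T-t\,|\,T>t)$. By Lemma \ref{residual}, $m_t'=c_tm_t-1\le0$. The forward equation gives, for almost every $t$,
\[
 \frac d{dt}\big(m_t\E(v(R_t))\big)\ \ge\ (c_tm_t-1)\E(v(R_t))-c_tm_t\E(\varphi_{R_t}(0))\ \ge\ -\E(\varphi_{R_t}(0)).
\]
The chain is absorbed in the one-block partition, where $v$ vanishes. Integrating over $[0,\infty)$ and using (\ref{marking}) for the partition into singletons, we obtain
\begin{align*}
 \sum_iF(i)\E(L_i(n))\ \ge\ mv(R_0)
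 &=2m\sum_iF(i)\binom ni\int_0^1z^{i-1}(1-z)^{n-i}\,dz\\
 &=\sum_iF(i)\frac{2m}i.
\end{align*}

(b) By scaling and approximation we may assume that $c=1$ and that $\Phi$ has a bounded continuous derivative. Put $\psi_l(k):=\E(\Phi(l+L_k^*))$ for $l\ge0$, where $L_1^*:=0$. The variable $L_{j+1}^*$ is distributed as the sum of $L_j^*$ and an independent exponential variable with mean $2/j$. Integration by parts gives
\[
 j\nabla\psi_l(j)=2\E(\Phi'(l+L_{j+1}^*)),
\]
which is non-negative and non-decreasing in $j$. By Corollary \ref{count}, $G_x\psi_l(k)\ge-k\,\partial_l\psi_l(k)$ for $k\ge2$. Let $A_t$ be the number of blocks of $R_t$ and put $l(t):=\int_0^tA_s1_{\{A_s\ge2\}}\,ds$. Then $\psi_{l(t)}(A_t)$ is a submartingale. It starts at $\E(\Phi(L_n^*))$, ends at $\Phi(L_n)$, and is bounded in absolute value by a multiple of $1+L_n$. This proves the first claim. The second follows because the mean of $\Phi$ under a Poisson law is a non-decreasing convex function of the parameter.

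(c) Let $\Xi(\Delta)=1$. Deleting a uniformly chosen individual and applying (a) to $f=1_{\{1,n-1\}}$ gives, for $n\ge3$,
\[
 \E(L_n)-\E(L_{n-1})=\frac{\E(L_1(n))+\E(L_{n-1}(n))}n\ \ge\ \frac2{n-1}.
\]
So $\E(L_n)-2H_{n-1}$ is non-decreasing in $n$. It vanishes for $n\le3$, by (a) with $f=\pm1$. Four blocks have total collision rate at most $6$. Conditioning on the first collision and using (\ref{four}) therefore gives $\E(L_4)-2H_3\ge\lambda/18$. Hence equality for some $n\ge4$ forces $\lambda=0$. The converse is Watterson's formula.
\end{proof}

\subsection{The number of types and the allele frequency spectrum}

We use the coalescent with freeze \cite{dgp}, which also underlies the recursion in \cite{fm}. Blocks are initially active. Each active block freezes at rate $r$, and only active blocks merge. When all blocks are frozen, they form the partition $\Pi$ of the sample into types. The generator at time $t$ is $\int G_x\,\Xi_t(dx)+rM$, where $G_x$ acts on the active blocks and $M$ freezes each of them at rate one.

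Let $h$ be a function of $\Pi$. For $\vartheta>0$ let $v_\vartheta(\pi)$ be the mean of $h(\Pi)$ for the chain with generator $G_0+(\vartheta/2)M$ started in the state $\pi$. Then
\begin{equation}\label{harm}
 G_0v_\vartheta=-\frac\vartheta2Mv_\vartheta,
\end{equation}
and the value of $v_\vartheta$ in the initial state $\pi_0$ is the mean of $h$ under the Ewens formula with parameter $\vartheta$.

\begin{lemma}\label{comparison}
Suppose that (\ref{cond}) holds and that, for all $\vartheta>0$ and $x\in\Delta_f$,
\[
 \mbox{\rm(i)}\quad G_xv_\vartheta\ge G_0v_\vartheta,\qquad\qquad
 \mbox{\rm(ii)}\quad Mv_\vartheta\ge2(1+\vartheta)\,\partial_\vartheta v_\vartheta.
\]
Then $\E(h(\Pi))\ge v_\theta(\pi_0)$.
\end{lemma}
\begin{proof}
Inequality (i) extends to all $x\in\Delta$. Take $\theta_t$ from Lemma \ref{residual}, so that $\theta_0=\theta$, $\varepsilon_t:=r-c_t\theta_t/2\ge0$ and $\theta_t'=-2(1+\theta_t)\varepsilon_t$. By (i), (\ref{harm}) and (ii),
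\[
 \Big(\partial_t+\int G_x\,\Xi_t(dx)+rM\Big)v_{\theta_t}\ \ge\
 \varepsilon_t\big(Mv_\vartheta-2(1+\vartheta)\partial_\vartheta v_\vartheta\big)\Big|_{\vartheta=\theta_t}\ \ge\ 0.
\]
Evaluated along the chain, $v_{\theta_t}$ is thus a bounded submartingale. It equals $h(\Pi)$ once all blocks are frozen.
\end{proof}

For the spectrum, condition (i) requires a further inequality. Let $Z$ have density $\vartheta(1-z)^{\vartheta-1}$ on $(0,1)$. For a polynomial $g$ put
\[
 Ug(y):=-\int_0^1s^\vartheta g'(1-s+sy)\,ds.
\]
If $g(y)=(1-y)^k$, then $Ug(y)=k(1-y)^{k-1}/(\vartheta+k)$ and $\E(g(Z))=\vartheta/(\vartheta+k)$. Checking on this basis shows that, for all polynomials $g$,
\begin{align}
 g(y)-\E(g(Z))&=(1-y)Ug(y)-\vartheta\int_0^yUg(z)\,dz,\label{stein}\\
 \E\big(g(0)-g(Z)-Zg'(Z)\big)&=Ug(0)+\E(Ug(Z)),\label{mut}\\
 \partial_\vartheta\E(g(Z))&=\int_0^1(1-z)^\vartheta Ug(z)\,dz.\label{der}
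\end{align}
Equation (\ref{stein}) is a Stein-type equation for the beta distribution (compare \cite{gr}). Identity (\ref{balance}) below is a form of the split-and-merge balance of the Ewens distribution \cite{pitmansplit}.

\begin{lemma}\label{allele}
Let $x\in\Delta_f$, let $I$ be an independent index with $P(I=i)=x_i$, and put $Z':=x_I+\sum_{l\ne I}x_l\xi_l(Z)$. If $g'\le0$, $g''\ge0$ and $g'''\le0$, then, with $\varphi:=Ug$,
\[
 \E(g(Z'))-\E(g(Z))\ \ge\ -\frac\vartheta2\,(x,x)\big(\varphi(0)+\E(\varphi(Z))\big).
\]
\end{lemma}
\begin{proof}
Use the notation of Section \ref{single} and put $w_C:=\vartheta\beta(|C|,N-|C|+\vartheta)$. For $i\in C$, the probability that $I=i$ and $\{I\}\cup\{l\le N:\xi_l(Z)=1\}=C$ is $x_iw_C$. On this event $Z'=x_C$.

For $\emptyset\ne S\subsetneq C$ we have
\[
 w_C\,\beta(|S|,|C\setminus S|)=w_S\int_0^1z^{|C\setminus S|-1}(1-z)^{N-|C|+\vartheta-1}\,dz.
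\]
For fixed $S$ and $j\notin S$, the binomial theorem shows that the sum of these terms over all $C\supseteq S\cup\{j\}$ is $w_S/\vartheta$. Writing $x_{C\setminus S}=\sum_{j\in C\setminus S}x_j$, we conclude that every polynomial $\chi$ satisfies
\[
 \vartheta\sum_Cw_C\Sigma_C(\chi)=\sum_Sw_Sx_S(1-x_S)\chi(x_S)=\E\big((1-Z')\chi(Z')\big).
\]
Together with (\ref{stein}) this gives, for every polynomial $q$,
\begin{equation}\label{balance}
 \E(q(Z'))-\E(q(Z))=\vartheta\sum_Cw_C\Big(\Sigma_C(Uq)-x_C\int_0^{x_C}Uq(z)\,dz\Big).
\end{equation}

By the definition of $U$, the polynomial $\varphi$ is non-increasing and convex. Consequently $U\varphi$ is non-negative and non-increasing. From (\ref{balance}) with $q=g$ and (\ref{lower}) we obtain
\begin{equation}\label{first}
 \E(g(Z'))-\E(g(Z))\ \ge\ -\frac\vartheta2\big((x,x)\varphi(0)+\E(x_I\varphi(Z'))\big).
\end{equation}
From (\ref{balance}) with $q=\varphi$ and (\ref{upper}) we obtain $\E(\varphi(Z'))\le\E(\varphi(Z))$.

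If $x_i\ge x_j$, then $x_i+x_j\xi\ge x_j+x_i\xi$ for $\xi\in\{0,1\}$. Hence $\E(\varphi(Z')\,|\,I=i)$ is a non-increasing function of $x_i$, and Chebyshev's correlation inequality gives
\[
 \E(x_I\varphi(Z'))\ \le\ \E(x_I)\,\E(\varphi(Z'))\ \le\ (x,x)\,\E(\varphi(Z)).
\]
Insert this into (\ref{first}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
For (a) and (b) we verify the conditions of Lemma \ref{comparison}.

(a) Take $h(\Pi)=\Phi(K_n)$, and consider a state with $k\ge1$ active and $l$ frozen blocks. Let $\eta_0,\eta_1,\ldots$ be independent Bernoulli variables with $\E(\eta_j)=\vartheta/(\vartheta+j)$, and put $S_k:=\eta_0+\cdots+\eta_{k-1}$. By the Ewens formula, $v_\vartheta=\psi(k):=\E(\Phi(l+S_k))$. The numbers $e_j:=\E(\nabla\Phi(l+S_j))$ are non-negative and non-decreasing in $j$. So are the numbers
\[
 j\nabla\psi(j)=\frac{j\vartheta}{\vartheta+j}\,e_j,
\]
and (i) follows from Corollary \ref{count}.

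For $j<k$, the variable $S_k-\eta_j$ is stochastically at most $S_{k-1}$. Thus
\[
 \partial_\vartheta v_\vartheta=\sum_{j=1}^{k-1}\frac{j}{(\vartheta+j)^2}\,\E(\nabla\Phi(l+S_k-\eta_j))
 \ \le\ e_{k-1}\sum_{j=1}^{k-1}\frac j{(\vartheta+j)^2}.
\]
On the other hand, by telescoping,
\[
 Mv_\vartheta=\frac{k(k-1)}{\vartheta+k-1}\,e_{k-1}
 =e_{k-1}\sum_{j=1}^{k-1}\frac j{(\vartheta+j)^2}\cdot\frac{(2\vartheta+j-1)(\vartheta+j)}{\vartheta+j-1}.
\]
The last factor equals $2(1+\vartheta)$ for $j=1$ and is at least $2\vartheta+j$ for $j\ge2$. This proves (ii).

(b) Both sides agree for affine $f$, because $\sum_iiK_i(n)=n$ and $\sum_ii(i-1)\E(K_i(n))=n(n-1)/(1+\theta)$. We may therefore assume that $\nabla f\le0$. Let $h(\Pi)$ be the value of $f$ at the size of the block containing individual $1$. By exchangeability, $n\E(h(\Pi))=\sum_iif(i)\E(K_i(n))$.

If the block of individual $1$ is frozen, all terms in (i) and (ii) vanish. Otherwise let $b_0$ be its size, let $b_1,\ldots,b_k$ be the sizes of the other active blocks, and put
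\[
 g(z):=\E\Big(f\Big(b_0+\sum_{l=1}^kb_l\xi_l(z)\Big)\Big).
\]
By Lemma \ref{signs}, $g'\le0$, $g''\ge0$ and $g'''\le0$. In a Ewens partition, the class of a given element is obtained by drawing $Z$ and then including each other element independently with probability $Z$ \cite[Chapter 3]{csp}. Hence $v_\vartheta=\E(g(Z))$. Freezing the block of individual $1$ replaces $g$ by $g(0)$, and freezing block $l$ replaces $\xi_l$ by $0$. With $\varphi:=Ug$, equation (\ref{mut}) gives
\[
 Mv_\vartheta=\E\big(g(0)-g(Z)-Zg'(Z)\big)=\varphi(0)+\E(\varphi(Z)).
\]

In an $x$-event, let $I$ be the colour of the block of individual $1$. Each other colour then joins its class with probability $Z$. Given the set of colours in this class, the $k$ other original blocks belong to it independently with probability $Z'$. So the mean of $v_\vartheta$ after the event is $\E(g(Z'))$. Lemma \ref{allele} and (\ref{harm}) now give (i).

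By (\ref{der}) and integration by parts,
\[
 Mv_\vartheta-2(1+\vartheta)\partial_\vartheta v_\vartheta=\int_0^1(-\varphi'(z))(1-z)^\vartheta(1-2z)\,dz.
\]
This is non-negative, since $-\varphi'(z)(1-z)^\vartheta$ is non-increasing. Thus (ii) holds.

(c) Let $\Xi(\Delta)=1$. By (\ref{ewensbound}), $\E(K_n)-\E(K_n^*)$ is non-decreasing in $n$. We have $\E(K_3)=3-3/(1+\theta)+P(K_3=1)$, and conditioning on the first event gives
\[
 P(K_3=1)=\frac{\lambda+3(1-\lambda)/(1+\theta)}{3-2\lambda+3\theta/2}.
\]
Hence, for $n\ge3$,
\begin{align}
 \E(K_n)-\E(K_n^*)&\ \ge\ P(K_3=1)-P(K_3^*=1)\nonumber\\
 &\ =\ \frac{\lambda\theta^2}{(1+\theta)(2+\theta)(3-2\lambda+3\theta/2)}.\label{gap}
\end{align}
So equality of the means forces $\lambda=0$. The converse is the Ewens formula.
\end{proof}

\subsection{Subdivided populations}

We compare the subdivided population with a suitable unstructured one. As in Maruyama's treatment of the diffusion case \cite{maruyama}, we follow the frequency of a type averaged over the demes. For $x\in\Delta$ let $x'$ be obtained by splitting each $x_i$ into $D$ equal parts, so that $(x',x')=(x,x)/D$. Let $\Xi'$ be the image of $\Xi/D$ under $x\mapsto x'$. Then $\Xi'(\Delta)=c/D$.

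\begin{lemma}\label{pgf}
Let blocks freeze at rate $r\ge0$. Let $A_t$ and $A_t'$ be the numbers of active blocks in the model of Theorem \ref{spatial} and in the $\Xi'$-coalescent, both started from $n$ individuals. Then $\E(z^{A_t})\le\E(z^{A_t'})$ for all $z\in[0,1]$ and $t\ge0$.
\end{lemma}
\begin{proof}
Fix $z$, and let $u_t(k)$ be the value of $\E(z^{A_t})$ for a uniform sample of size $k$.

By sampling consistency, we can start the subdivided model with infinitely many individuals in each deme. At time $t$, mark all frozen blocks, and mark the active blocks independently with probability $z$. The law of the marks of the individuals is invariant under permutations within the starting demes. De Finetti's theorem for partially exchangeable sequences provides a random $q\in[0,1]^D$ with the following property: for a sample of $k_d$ individuals from each deme $d$, the mean of $z^{A_t}$ is $\E(\prod_dq_d^{k_d})$. In particular $u_t(k)=\E(\bar q^{\,k})$, where $\bar q:=D^{-1}\sum_dq_d$.

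Now average the backward equation over a uniform sample of size $k$. Migration contributes zero, by stationarity. Freezing contributes $rk(u_t(k-1)-u_t(k))$. To bound the contribution of collisions, fix $q$, $k\ge2$ and $x\in\Delta_f$. An $x$-event in deme $d$ replaces $q_d^{k_d}$, in the mean, by $\E(B(q_d)^{k_d})$. Let $B_1,\ldots,B_D$ be independent copies of $B$ and put
\[
 \zeta_d:=\frac{B_d(q_d)-q_d}D,\qquad \gamma_d(y):=\E((y+\zeta_d)^k)-y^k.
\]
The operators $G_x$ of the $D$ demes together contribute $\sum_d\gamma_d(\bar q)/(x,x)$.

The variable $\zeta_d$ has mean zero and is at least $-q_d/D$. By Jensen's inequality, $\gamma_d''\ge0$ on $[q_d/D,\infty)$. The variable $\bar q+\zeta_1+\cdots+\zeta_{d-1}$ lies in this interval and has mean $\bar q$. Therefore
\[
 \sum_d\gamma_d(\bar q)\ \le\ \sum_d\E\big(\gamma_d(\bar q+\zeta_1+\cdots+\zeta_{d-1})\big)
 =\E\Big(\Big(\sum_i\frac{x_i}DS_i\Big)^k\Big)-\bar q^{\,k},
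\]
where the $S_i$ are independent, and each is a sum of independent Bernoulli variables with means $q_1,\ldots,q_D$. By Hoeffding's theorem \cite{hoeffding}, replacing such a sum by a binomial variable with parameters $D$ and $\bar q$ does not decrease the mean of any convex function. After these replacements, $\sum_ix_iS_i/D$ is the variable $B(\bar q)$ associated with $x'$.

The contribution of $x$ is thus at most $D^{-1}G_{x'}$ applied to $k\mapsto\bar q^{\,k}$. By Lemma \ref{continuity}, this holds for all $x\in\Delta$. Integrating over $x$ and $q$ gives $\partial_tu_t\le G'u_t$ on $\{0,\ldots,n\}$, where $G'$ is the generator of $A'$. Hence $s\mapsto e^{(t-s)G'}u_s$ is non-increasing, and $u_t\le e^{tG'}u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spatial}]
Comparing the derivatives at $z=1$ in Lemma \ref{pgf} gives $\E(A_t)\ge\E(A_t')$. Thus $\E(K_n)=r\int_0^\infty\E(A_t)\,dt$ is at least its value for the $\Xi'$-coalescent. For $r=0$, comparing the derivatives at $z=0$ also gives $P(A_t=1)\le P(A_t'=1)$. So the same conclusion holds for $\E(L_n)=\int_0^\infty(\E(A_t)-P(A_t=1))\,dt$. Now apply (\ref{ewensbound}) and (\ref{wattersonbound}) to $\Xi'$.
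\end{proof}

\subsection{The fixation probability}

Let $X$ be the $\Xi$-Wright--Fisher process started at $z$. Let $A$ be the chain on $\nz$, started at $1$, which moves like the number of blocks of the $\Xi$-coalescent and in addition jumps from $k$ to $k+1$ at rate $\sigma k$. We use the first-moment case of the duality of Gonz\'alez Casanova and Span\`o \cite{gs}:
\begin{equation}\label{duality}
 \E(1-X_t)=\E((1-z)^{A_t}),\qquad t\ge0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{fixation}]
The process $X$ is a bounded submartingale with $\E(X_t)=z+\sigma\int_0^t\E(X_s(1-X_s))\,ds$. Its limit therefore lies in $\{0,1\}$, and $\E(X_t)$ increases to $u(z)$. By (\ref{duality}), $u$ is concave, so $u'(0)=\lim_{z\searrow0}u(z)/z$ exists. Moreover,
\begin{equation}\label{meanbound}
 \E(A_t)\ \le\ u'(0),\qquad t\ge0.
\end{equation}
We may assume that $u'(0)<\infty$. The irreducible chain $A$ is then tight, and hence positive recurrent.

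Put $\kappa:=2\sigma/(1-e^{-2\sigma})$ and
\[
 J_k:=\int_0^1e^{2\sigma s}(1-s)^k\,ds,\qquad d_k:=2-\frac{2J_k}{J_0},\qquad \psi(k):=\sum_{j=1}^{k-1}\frac{d_j}j.
\]
Then $0=d_0<d_1<d_2<\cdots<2$, and so $0\le\psi(k)\le2k$. From $2\sigma J_k=kJ_{k-1}-1$ we obtain
\[
 \sigma d_k-\frac k2d_{k-1}=2\sigma+\frac1{J_0}-k=\kappa-k,\qquad k\in\nz.
\]
By Corollary \ref{count} and (\ref{three}), the generator of $A$ applied to $\psi$ is at least $\kappa-k+\lambda(d_2-d_1)1_{\{k=3\}}$. Dynkin's formula applies, because $A$ is dominated by a Yule process. Together with (\ref{meanbound}) it gives
\[
 2u'(0)\ \ge\ \E(\psi(A_t))\ \ge\ t\,(\kappa-u'(0))+\lambda(d_2-d_1)\int_0^tP(A_s=3)\,ds.
\]
Divide by $t$ and let $t\to\infty$. Since $P(A_t=3)$ has a positive limit, $u'(0)\ge\kappa$, with strict inequality if $\lambda>0$. For $\Xi=\delta_0$, equality is Kimura's formula.
\end{proof}

\subsection{Examples}

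The following examples show that several natural strengthenings of the theorems are false.

\vspace{2mm}

{\bf Example 1.} (Stochastic order)
By (\ref{gap}), $P(K_3=1)>P(K_3^*=1)$ for every homogeneous coalescent other than Kingman's. So convexity of $\Phi$ cannot be omitted from Theorem \ref{types}(a) for any of them.

\vspace{2mm}

{\bf Example 2.} (A Dirac coalescent)
Let $\Xi$ be the unit mass at $(1/2,1/2,0,\ldots)$. Events occur at rate $2$, and at most two blocks remain after the first. Thus
\[
 \E(L_i(n))=\frac n2\,1_{\{i=1\}}+2^{1-n}\binom ni.
\]
Place the weights $i(n-i)\E(L_i(n))/(n(n-1))$ at the points $i/n$. As $n\to\infty$ they converge to $(\delta_0+\delta_{1/2})/2$, whereas the Kingman weights converge to the density $2(1-z)$. Both limits give $|z-1/2|$ the mean $1/4$, so Theorem \ref{sites}(a) can be asymptotically sharp far from the Kingman case. They give $[0,1/3]$ the masses $1/2$ and $5/9$, so monotonicity of $f$ alone does not suffice.

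Now take $f(i)=(n/2-i)^+$ in Theorem \ref{types}(b). For $i<n$ we have $\E(K_i(n))/r\to\E(L_i(n)+L_{n-i}(n))$ as $r\to0$. Divide both sides of the inequality by $rn^2$, let $r\to0$, and then let $n\to\infty$. The left side tends to $1/4$ and the right side to $1-\log2>1/4$. Hence the assumption $\nabla^3f\le0$ cannot be omitted.

\vspace{2mm}

{\bf Example 3.} (Declining populations)
For $\Xi_t=c_t\delta_0$ and $C_t:=\int_0^tc_s\,ds$, solving the four-state death chain gives
\[
 \E(L_4)=\frac{18}5\,m+\frac25\int_0^\infty e^{-6C_t}\,dt.
\]
If $c_t$ decreases strictly to a positive limit, the substitution $s=C_t$ shows that the integral is less than $m/6$. Then $\E(L_4)<2mH_3$. So condition (\ref{cond}) cannot simply be dropped.

\vspace{2mm}

{\bf Example 4.} (Finite populations)
Theorem \ref{sites} confirms the expectation of Der and Plotkin for all continuous-time limits of Cannings models. The passage to the limit is needed. In a population of size four, let two randomly chosen individuals have two children each in every generation. Then $m=3$ and $\E(L_4)=4+6=10<11=2mH_3$.

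\subsection{Appendix}

We collect three elementary facts used above.

\begin{lemma}\label{continuity}
In the supremum norm, $\Delta_f$ is dense in $\Delta$. For each $n$, the map $x\mapsto G_x$ is continuous on $\Delta$.
\end{lemma}
\begin{proof}
For density, keep the first $N$ entries of $x$, split the mass $1-\sum_{i\le N}x_i$ into $N$ equal parts, and reorder. The result is within $1/N$ of $x$.

For $j\ge2$ the power sums satisfy $|p_j(x)-p_j(y)|\le2j\|x-y\|_\infty$. Prescribe $s\ge1$ disjoint groups of blocks, of sizes $k_1,\ldots,k_s\ge2$. Under $G_x$ with $x\ne0$, the total rate of transitions after which each group lies within one block is $p_{k_1}\cdots p_{k_s}/p_2$. This is continuous for $x\ne0$. It equals $1$ for a single pair and is at most $x_1$ otherwise, so it tends to the corresponding Kingman rate as $x\to0$. By M\"obius inversion, the entries of $G_x$ are fixed linear combinations of these rates.
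\end{proof}

\begin{lemma}\label{signs}
Let $b_0,\ldots,b_k\in\nz$, let $f$ be defined on the integers from $b_0$ to $b_0+\cdots+b_k$, and put $g(z):=\E(f(b_0+\sum_{l=1}^kb_l\xi_l(z)))$. If $\nabla^pf\ge0$, then $g^{(p)}\ge0$ on $[0,1]$.
\end{lemma}
\begin{proof}
Write $\nabla_bf(i):=f(i+b)-f(i)$. The expectation is affine in the mean of each $\xi_l$, so
\[
 g^{(p)}(z)=\sum_{l_1,\ldots,l_p\ {\rm distinct}}
 \E\Big(\nabla_{b_{l_1}}\cdots\nabla_{b_{l_p}}f\Big(b_0+\sum_{l\ne l_1,\ldots,l_p}b_l\xi_l(z)\Big)\Big).
\]
Since $\nabla_bf(i)=\sum_{j=0}^{b-1}\nabla f(i+j)$, each mixed difference is a sum of values of $\nabla^pf$.
\end{proof}

\begin{lemma}\label{residual}
Suppose that (\ref{cond}) holds. Define $m_t$ and $\theta_t>0$ by
\[
 m_t:=\E(T-t\,|\,T>t),\qquad \frac1{1+\theta_t}:=\E(e^{-2r(T-t)}\,|\,T>t).
\]
Both functions are locally absolutely continuous and, almost everywhere,
\[
 m_t'=c_tm_t-1\le0,\qquad \theta_t'=(1+\theta_t)(c_t\theta_t-2r)\le0.
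\]
\end{lemma}
\begin{proof}
With $C_t:=\int_0^tc_s\,ds$, the equations follow by differentiating
\[
 m_t=\int_t^\infty e^{C_t-C_s}\,ds,\qquad \frac1{1+\theta_t}=\int_t^\infty c_se^{C_t-C_s-2r(s-t)}\,ds.
\]
Given $T>t$, condition (\ref{cond}) makes $T-t$ stochastically at most an exponential variable with rate $c_t$. Hence $m_t\le1/c_t$ and $\theta_t\le2r/c_t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{amo} {\sc Albuquerque, R. R., Mac\^edo, A. M. S. and Ospina, R.} (2026). Allelic partitions of $\Lambda$-coalescents given the number of alleles: sufficiency and Gibbs rigidity. arXiv:2611.30994.
\bibitem{bbl10} {\sc Berestycki, J., Berestycki, N. and Limic, V.} (2010). The $\Lambda$-coalescent speed of coming down from infinity. {\em Ann. Probab.} {\bf 38}, 207--233.
\bibitem{bbl14} {\sc Berestycki, J., Berestycki, N. and Limic, V.} (2014). Asymptotic sampling formulae for $\Lambda$-coalescents. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}, 715--731.
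\bibitem{blg} {\sc Bertoin, J. and Le Gall, J.-F.} (2003). Stochastic flows associated to coalescent processes. {\em Probab. Theory Related Fields} {\bf 126}, 261--288.
\bibitem{bbe} {\sc Birkner, M., Blath, J. and Eldon, B.} (2013). Statistical properties of the site-frequency spectrum associated with $\Lambda$-coalescents. {\em Genetics} {\bf 195}, 1037--1053.
\bibitem{dep11} {\sc Der, R., Epstein, C. L. and Plotkin, J. B.} (2011). Generalized population models and the nature of genetic drift. {\em Theor. Popul. Biol.} {\bf 80}, 80--99.
\bibitem{dep12} {\sc Der, R., Epstein, C. L. and Plotkin, J. B.} (2012). Dynamics of neutral and selected alleles when the offspring distribution is skewed. {\em Genetics} {\bf 191}, 1331--1344.
\bibitem{dp} {\sc Der, R. and Plotkin, J. B.} (2014). The equilibrium allele frequency distribution for a population with reproductive skew. {\em Genetics} {\bf 196}, 1199--1216. arXiv:1306.4747.
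\bibitem{dk} {\sc Diehl, C. S. and Kersting, G.} (2019). Tree lengths for general $\Lambda$-coalescents and the asymptotic site frequency spectrum around the Bolthausen--Sznitman coalescent. {\em Ann. Appl. Probab.} {\bf 29}, 2700--2743.
\bibitem{dgp} {\sc Dong, R., Gnedin, A. and Pitman, J.} (2007). Exchangeable partitions derived from Markovian coalescents. {\em Ann. Appl. Probab.} {\bf 17}, 1172--1201.
\bibitem{ds} {\sc Durrett, R. and Schweinsberg, J.} (2005). A coalescent model for the effect of advantageous mutations on the genealogy of a population. {\em Stochastic Process. Appl.} {\bf 115}, 1628--1657.
\bibitem{ewens} {\sc Ewens, W. J.} (1972). The sampling theory of selectively neutral alleles. {\em Theor. Popul. Biol.} {\bf 3}, 87--112.
\bibitem{fm} {\sc Freund, F. and M\"ohle, M.} (2009). On the number of allelic types for samples taken from exchangeable coalescents with mutation. {\em Adv. Appl. Probab.} {\bf 41}, 1082--1101. arXiv:0808.1792.
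\bibitem{fu} {\sc Fu, Y.-X.} (1995). Statistical properties of segregating sites. {\em Theor. Popul. Biol.} {\bf 48}, 172--197.
\bibitem{fuli} {\sc Fu, Y.-X. and Li, W.-H.} (1993). Statistical tests of neutrality of mutations. {\em Genetics} {\bf 133}, 693--709.
\bibitem{gr} {\sc Goldstein, L. and Reinert, G.} (2013). Stein's method for the beta distribution and the P\'olya--Eggenberger urn. {\em J. Appl. Probab.} {\bf 50}, 1187--1205.
\bibitem{gs} {\sc Gonz\'alez Casanova, A. and Span\`o, D.} (2018). Duality and fixation in $\Xi$-Wright--Fisher processes with frequency-dependent selection. {\em Ann. Appl. Probab.} {\bf 28}, 250--284.
\bibitem{hoeffding} {\sc Hoeffding, W.} (1956). On the distribution of the number of successes in independent trials. {\em Ann. Math. Statist.} {\bf 27}, 713--721.
\bibitem{kimura} {\sc Kimura, M.} (1962). On the probability of fixation of mutant genes in a population. {\em Genetics} {\bf 47}, 713--719.
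\bibitem{limic} {\sc Limic, V.} (2012). Genealogies of regular exchangeable coalescents with applications to sampling. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48}, 706--720.
\bibitem{ls} {\sc Limic, V. and Sturm, A.} (2006). The spatial $\Lambda$-coalescent. {\em Electron. J. Probab.} {\bf 11}, 363--393.
\bibitem{maruyama} {\sc Maruyama, T.} (1971). An invariant property of a structured population. {\em Genet. Res.} {\bf 18}, 81--84.
\bibitem{ms} {\sc M\"ohle, M. and Sagitov, S.} (2001). A classification of coalescent processes for haploid exchangeable population models. {\em Ann. Probab.} {\bf 29}, 1547--1562.
\bibitem{pitman} {\sc Pitman, J.} (1999). Coalescents with multiple collisions. {\em Ann. Probab.} {\bf 27}, 1870--1902.
\bibitem{pitmansplit} {\sc Pitman, J.} (2002). Poisson--Dirichlet and GEM invariant distributions for split-and-merge transformations of an interval partition. {\em Combin. Probab. Comput.} {\bf 11}, 501--514.
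\bibitem{csp} {\sc Pitman, J.} (2006). {\em Combinatorial Stochastic Processes.} Lecture Notes in Math. {\bf 1875}, Springer.
\bibitem{sagitov} {\sc Sagitov, S.} (1999). The general coalescent with asynchronous mergers of ancestral lines. {\em J. Appl. Probab.} {\bf 36}, 1116--1125.
\bibitem{schweinsberg} {\sc Schweinsberg, J.} (2000). Coalescents with simultaneous multiple collisions. {\em Electron. J. Probab.} {\bf 5}, 1--50.
\bibitem{sks} {\sc Spence, J. P., Kamm, J. A. and Song, Y. S.} (2016). The site frequency spectrum for general coalescents. {\em Genetics} {\bf 202}, 1549--1561.
\bibitem{tajima} {\sc Tajima, F.} (1989). Statistical method for testing the neutral mutation hypothesis by DNA polymorphism. {\em Genetics} {\bf 123}, 585--595.
\bibitem{tl} {\sc Tellier, A. and Lemaire, C.} (2014). Coalescence 2.0: a multiple branching of recent theoretical developments and their applications. {\em Mol. Ecol.} {\bf 23}, 2637--2652.
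\bibitem{watterson} {\sc Watterson, G. A.} (1975). On the number of segregating sites in genetical models without recombination. {\em Theor. Popul. Biol.} {\bf 7}, 256--276.
\end{thebibliography}
\end{document}
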